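\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,bookmarks=false,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lex}{{\operatorname{lex}}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\dimv}{\dim_{\operatorname{v}}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\upto}{,\ldots,}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\V}{{\bf V}}

\begin{document}

\title[Monomial orders and the valuative dimension]{A direct proof that graded monomial orders measure the valuative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kemper and Yengui characterized the valuative dimension of a
  commutative ring by dependence with respect to a graded rational
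  monomial order. This note gives a short proof of their theorem from
  the definitions. The original proof rests on Lombardi's
  characterization of the Krull dimension, whereas the present one only
  needs the existence of prime ideals avoiding a multiplicative set. The
  same argument yields a sharp bound for irrational monomial orders.
\end{abstract}

\maketitle

\section*{Introduction}

Lombardi~\cite{Lombardi} discovered in 2002 that the Krull dimension of
a commutative ring $\A$ can be read off from polynomial equations:
$\dim(\A) < n$ holds exactly when every $n$-tuple over $\A$ is a zero of
a polynomial whose lexicographically smallest monomial has
coefficient~$1$. Kemper and Trung~\cite{KT} proved that for a Noetherian
ring any other monomial order serves equally well. For general rings the
order matters. Kemper and Yengui~\cite[Theorem~6]{KY} found that with a
graded rational monomial order, the same condition says that the
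valuative dimension of $\A$ is less than~$n$. Lombardi, Neuwirth and
Yengui~\cite{LNY} later showed, within constructive mathematics, that
this description agrees with two other constructive definitions of the
valuative dimension.

The proof in~\cite{KY} is a translation into the lexicographic case. It
substitutes monomials for the variables, follows the lowest coefficient
through these substitutions, and applies both implications of Lombardi's
theorem to overrings. In addition, one direction needs a localization
argument to reduce to domains, and the other needs a proof that
lexicographic dependence survives a rescaling. This note presents a
self-contained proof that does without these steps. It runs as follows.

\begin{itemize}
\item A sequence $a = (a_1 \upto a_n)$ is dependent if and only if~$1$
  is a linear combination of Laurent monomials $a^e$ with $e > 0$
  (Lemma~\ref{lOne}).
\item If the sequence is independent, the $a^e$ with $e \ge 0$ span a
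  ring with~$n$ nonunits, each divisible by all powers of the next. This
  forces a chain of primes of length~$n$ (Theorem~\ref{tMain}(a)).
\item Conversely, a chain of primes provides a sequence for which such
  a linear combination would turn into $1 = 0$ in a residue field
  (Theorem~\ref{tMain}(b)).
\end{itemize}
The second step also determines what remains true for an irrational
order (Proposition~\ref{pRank}).

Several ingredients come from earlier work. Breaking the ties of a
preorder, forming monomials from the columns of its matrix and of the
inverse matrix, and absorbing a denominator into one element are all
done in~\cite{KY}. The end of the proof of~(b) is the easy half of
Lombardi's theorem, proved here with residue fields. Adjoining fractions
and asking whether they generate the unit ideal is familiar from the
existence theorem for valuation rings (see~\cite[\S10]{Matsumura}). The
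descent from one prime to the next adapts the standard argument that a
one-dimensional domain is Archimedean (cf.\ Ohm~\cite{Ohm}), and its
multiplicative set is a variant of the boundary of Coquand, Lombardi and
Roy~\cite{CLR}. We work in classical mathematics throughout.

\section{Preliminaries} \label{sPreliminaries}

All rings are commutative with~$1$, and $0 \in \NN$. Besides quotients
and localizations, the proof of Theorem~\ref{tMain} uses a single fact:
an ideal that is disjoint from a multiplicative set $S$ lies in a prime
ideal disjoint from $S$ (see~\cite[Theorem~1.2]{Matsumura}).

An {\em overring} of a domain is a ring between the domain and its field
of fractions. The {\em valuative dimension} $\dimv(\A)$ of a ring $\A$
is the supremum of $\dim(\B)$, where $\B$ runs through the overrings of
$\A/\pp$ for all prime ideals $\pp$ of $\A$.

We use the terminology of~\cite{KY}, and identify a Laurent monomial
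$X^e = X_1^{e_1} \cdots X_n^{e_n}$ with its exponent $e \in \ZZ^n$. A
{\em monomial preorder} on~$n$ variables is described by a real matrix
$M$ with~$n$ columns, each of which is lexicographically positive,
through the rule
\[
  e < f \quad \Longleftrightarrow \quad M e <_\lex M f
  \qquad (e,f \in \ZZ^n).
\]
It is a {\em monomial order} if any two distinct exponents are
comparable. It is {\em rational} if $M$ can be chosen with rational
entries, and {\em graded} if $M$ can be chosen with a strictly positive
first row.

Deleting a row that is a linear combination of the rows above it does
not affect~$<$. So a rational monomial order is given by a matrix
$M = (\alpha_{j,i}) \in \ZZ^{n \times n}$ with $\det(M) \ne 0$, and we
always choose $M$ in this way. Its first row is nonzero and nonnegative.
For a graded order this row is strictly positive, since a zero entry
$\alpha_{1,i}$ would place all powers of $X_i$ below some other variable.

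A sequence $a_1 \upto a_n \in \A$ is {\em dependent} with respect to~$<$
if it is a zero of a polynomial in $\A[X_1 \upto X_n]$ in which some
minimal monomial has coefficient~$1$. Otherwise it is {\em independent}.
(In the zero ring all sequences count as dependent.) We write
$a^e = a_1^{e_1} \cdots a_n^{e_n}$, and all sums of ring elements are
finite. Both halves of the proof use the definition in the following
form.

\begin{lemma} \label{lOne}
  Let~$<$ be a monomial order. A sequence $a_1 \upto a_n \in \A$ is
  dependent if and only if an equation
  \begin{equation} \label{eqOne}
    1 = \sum_{e \in \ZZ^n,\ e > 0} c_e a^e \qquad (c_e \in \A)
  \end{equation}
  holds in the localization $\A[(a_1 \cdots a_n)^{-1}]$.
\end{lemma}

\begin{proof}
  Dependence means that for some $f \in \NN^n$, the element $a^f$ is an
  $\A$-linear combination of elements $a^g$ with $g \in \NN^n$ and
  $g > f$. Dividing by $a^f$ gives~\eqref{eqOne}. Conversely,
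  multiplying~\eqref{eqOne} by a sufficiently high power $a^f$ of
  $a_1 \cdots a_n$ gives an equation $a^f = \sum_{e > 0} c_e a^{f+e}$
  that has nonnegative exponents and holds in $\A$.
\end{proof}

\section{The valuative dimension} \label{sVdim}

We can now prove the theorem in the full generality of~\cite{KY}.

\begin{theorem}[{Kemper and Yengui~\cite[Theorem~6]{KY}}] \label{tMain}
  Consider a ring $\A$ and a rational monomial preorder~$<$ on
  $n \ge 1$ variables.
  \begin{enumerate}
  \item[(a)] If $\A$ contains an independent sequence of~$n$ elements,
    then $\dimv(\A) \ge n$.
  \item[(b)] If $\dimv(\A) \ge n$ and~$<$ is a graded monomial order,
    then $\A$ contains an independent sequence of~$n$ elements.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) Let $a_1 \upto a_n$ be independent. Placing the identity matrix
  below $M$ breaks all ties and preserves independence, because the new
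  smallest monomial of a polynomial is one of its old minimal monomials.
  So we may assume that~$<$ is an order. Set $u_1 := (1 \upto 1)$, and
  for $j \ge 2$ let $u_j \in \ZZ^n$ be a positive multiple of the $j$th
  column of $M^{-1}$. For every~$j$, the first nonzero entry of $M u_j$
  is positive and stands in position~$j$. Hence
  \begin{equation} \label{eqU}
    u_n > 0 \quad \text{and} \quad u_{j-1} > k u_j
    \qquad (2 \le j \le n,\ k \in \NN).
  \end{equation}
  Form the ring
  \[
    \B := \sum_{e \ge 0} \A\, a^e \subseteq \A[(a_1 \cdots a_n)^{-1}]
  \]
  and its elements $b_0 := 0$ and $b_j := a^{u_j}$ for $1 \le j \le n$.
  The latter are invertible in the localization, so they can be
  cancelled in $\B$. By~\eqref{eqU}, every power of $b_j$ divides
  $b_{j-1}$ in $\B$. Moreover, $1 \in b_n \B$ would be an equation of
  the form~\eqref{eqOne}. So $b_n$ lies in a prime ideal $\pp_n$ of $\B$.

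  Suppose that for some $j \ge 1$ we have a prime ideal $\pp_j$
  containing $b_j$. The multiplicative set
  \[
    S := \{s b_j^k \mid s \in \B \setminus \pp_j,\ k \in \NN\}
  \]
  is disjoint from $b_{j-1} \B$, since
  $s b_j^k \in b_{j-1} \B \subseteq b_j^{k+1} \B$ would imply
  $s \in b_j \B \subseteq \pp_j$. So $b_{j-1}$ lies in a prime ideal
  $\pp_{j-1}$ disjoint from $S$. Then $\pp_{j-1} \subseteq \pp_j$ and
  $b_j \notin \pp_{j-1}$.

  We obtain a chain $\pp_0 \subsetneq \cdots \subsetneq \pp_n$ with
  $a_1 \cdots a_n = b_1 \notin \pp_0$. Every element of $\B$ is an
  element of $\A$ divided by a power of $b_1$. So if $\pp$ is the
  preimage of $\pp_0$ in $\A$, then $\B/\pp_0$ is an overring of
  $\A/\pp$, and its dimension is at least~$n$.

  \smallskip
  (b) By hypothesis, some $\A/\pp$ has an overring $\B$ with a chain of
  primes $\{0\} = \pp_0 \subsetneq \cdots \subsetneq \pp_n$. Any lift of
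  an independent sequence from $\A/\pp$ to $\A$ is independent, so we
  may replace $\A$ by $\A/\pp$. Pick $b_j \in \pp_j \setminus \pp_{j-1}$
  and set
  \[
    a_i := \prod_{j=1}^n b_j^{\alpha_{j,i}} \in \Quot(\A),
    \qquad \text{so that} \qquad a^e = b^{M e}.
  \]
  Let $0 \ne d \in \A$ be a common denominator of the $a_i$. Replacing
  $b_1$ by $d b_1$, which also lies in $\pp_1 \setminus \pp_0$,
  multiplies $a_i$ by $d^{\alpha_{1,i}}$. As all $\alpha_{1,i}$ are
  positive, we may thus assume $a_1 \upto a_n \in \A$.

  If this sequence were dependent, then~\eqref{eqOne} would give the
  case $j = 0$ of the equation
  \begin{equation} \label{eqRes}
    1 = \sum_{\substack{m >_\lex 0 \\ m_1 = \cdots = m_j = 0}}
    c_m\, b_{j+1}^{m_{j+1}} \cdots b_n^{m_n}
    \qquad \text{in } \Quot(\B/\pp_j),
  \end{equation}
  with $m \in \ZZ^n$ and $c_m \in \A$. Suppose that~\eqref{eqRes} holds
  for some $j < n$. In each term we have $m_{j+1} \ge 0$, and none of
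  $b_{j+2} \upto b_n$ lies in $\pp_{j+1}$. So all terms belong to the
  localization of $\B/\pp_j$ at $\pp_{j+1}/\pp_j$. Passing to its
  residue field kills the terms with $m_{j+1} > 0$ and
  yields~\eqref{eqRes} for $j + 1$. But for $j = n$ the sum is empty, so
  $1 = 0$ in the field $\Quot(\B/\pp_n)$, a contradiction.
\end{proof}

Part~(a) can fail for irrational orders, as was shown
in~\cite[Proposition~7]{KY}. The above proof explains why: rationality
served only to find the vectors in~\eqref{eqU}. For an arbitrary
monomial order, let~$r$ be the largest number of vectors
$u_1 \upto u_r \in \ZZ^n$ with $u_r > 0$ and $u_{j-1} > k u_j$ for
$2 \le j \le r$ and all $k \in \NN$. This is the {\em rank} of the
ordered group $(\ZZ^n,<)$. It equals~$n$ for a rational order, and~$1$
for an order given by a single row.

\begin{proposition} \label{pRank}
  Let~$<$ be a monomial order of rank~$r$ on~$n$ variables.
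  \begin{enumerate}
  \item[(a)] Every ring that contains an independent sequence of~$n$
    elements has valuative dimension at least~$r$.
  \item[(b)] Some ring of valuative dimension~$r$ contains such a
    sequence.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Take $u_1 \upto u_r$ as above. Since $N \cdot (1 \upto 1) \ge u_1$
  for large~$N$, the required inequalities persist if $u_1$ is replaced
  by $(1 \upto 1)$. The argument following~\eqref{eqU} now applies to
  $b_1 \upto b_r$ and produces a chain of length~$r$.

  \smallskip
  (b) Sending a nonzero polynomial to the exponent of its smallest
  monomial defines a valuation on $\QQ(X_1 \upto X_n)$ with value group
  $(\ZZ^n,<)$. Let $\V$ be its valuation ring. We use two standard facts
  (see~\cite[Chap.~VI, \S4]{Bourbaki}): the Krull dimension of a
  valuation domain is the rank of its value group, and all its overrings
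  are localizations. Since every $\V/\pp$ is again a valuation domain,
  they give $\dimv(\V) = \dim(\V) = r$. All $X^e$ with $e > 0$ lie in
  the maximal ideal of $\V$, so $X_1 \upto X_n$ are independent by
  Lemma~\ref{lOne}.
\end{proof}

\end{document}
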